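\documentclass[11pt,a4paper]{article}
\usepackage[left=2.8cm,right=2.8cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{remark}[defi]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}

\title{A short proof of propagation of chaos for the Landau equation with very soft and Coulomb potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

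\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Tabary's theorem that the empirical measure of the regularized Kac particle system converges to the solution of the Landau equation, for very soft and Coulomb potentials. The main step is a maximal inequality: the monotonicity of the Fisher information of the particle system forces every limit of the empirical measures to have, almost surely, a Fisher information that is bounded in time. Solutions with this property are unique, by a Gr\"onwall estimate based on Hardy's inequality. The argument uses neither the dissipation of the Fisher information nor any infinite-dimensional functional, and it requires fewer moments than the original one.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

The velocity distribution $f_t$ of a spatially homogeneous plasma is modelled by the Landau equation
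\begin{equation}\label{eq:landau}
\partial_t f_t(v)=\nabla_v\cdot\int_{\R^3}\alpha(|v-w|)\,a(v-w)\,(\nabla_v-\nabla_w)\big[f_t(v)f_t(w)\big]\,dw,
\end{equation}
where $a(z)=|z|^2\Id-z\otimes z$ and $\alpha(r)=r^\gamma$. Throughout the paper $\gamma\in[-3,-2]$. This is the range of very soft potentials, and $\gamma=-3$ describes Coulomb interactions.

Kac's program \cite{Kac} asks for a derivation of such equations from a conservative Markov system of $N$ particles, as $N\to\infty$. For \eqref{eq:landau} it was carried out for Maxwellian molecules and hard potentials in \cite{Carrapatoso,FournierGuillin}. Very soft potentials came within reach when Guillen and Silvestre \cite{GS} proved that the Fisher information is monotone, and Carrillo and Guo \cite{CarrilloGuo} observed that the particle system inherits this property. Propagation of chaos was then obtained independently by Tabary \cite{Tabary} and by Feng and Wang \cite{FW1}. Both proofs are long, and both depend on second-order versions of the Fisher information. We show here that the monotonicity of the usual Fisher information is enough.

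\subsection{Main results}

\subsubsection{Propagation of chaos}

We work with the particle system of \cite{Tabary}, which is a regularization of the one in \cite{MPS,Carrapatoso}. Let $(\alpha^N)_{N\ge2}$ be smooth, positive, bounded functions such that $\alpha^N\nearrow\alpha$, and $\alpha^N(r)=\alpha(r)$ for $r>\eta_N$, where $\eta_N\to0$. We assume that
\begin{equation}\label{eq:cond}
r\,|(\alpha^N)'(r)|\le\sqrt{19}\,\alpha^N(r)\qquad\text{for all }r>0 .
\end{equation}
(In \cite{Tabary} the constant is $-\gamma/0.99$, which is smaller.) Set
\[
b^N(z)=-2\alpha^N(|z|)\,z,\qquad \sigma^N(z)=\sqrt{\alpha^N(|z|)}\;|z|^{-1}a(z),\qquad\sigma^N(0)=0 .
\]
Given independent Brownian motions $(B^{ij})_{i<j}$ in $\R^3$, with $B^{ji}=-B^{ij}$, the velocities $V^N=(V^N_1,\dots,V^N_N)$ solve
\begin{equation}\label{eq:sde}
dV^N_i=\frac2{N-1}\sum_{j\ne i}b^N(V_i^N-V_j^N)\,dt+\sqrt{\frac2{N-1}}\sum_{j\ne i}\sigma^N(V_i^N-V_j^N)\,dB^{ij}.
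\end{equation}
The initial state has law $g_0^{\otimes N}$ and is independent of the Brownian motions. For a fixed $T>0$, the empirical measure
\[
\mu^N_t=\frac1N\sum_{i=1}^N\delta_{V^N_i(t)}
\]
defines a random element $\mu^N$ of $\cX:=C([0,T],\cP(\R^3))$. Here $\cP(\R^3)$ carries the weak topology and $\cX$ the topology of uniform convergence.

We write $I(f)=\int|\nabla f|^2/f$ for the Fisher information. For a test function $\varphi$, let
\begin{equation}\label{eq:defA}
\cA\varphi(v,w)=\tfrac12a(v-w):\big(\nabla^2\varphi(v)+\nabla^2\varphi(w)\big)-2(v-w)\cdot\big(\nabla\varphi(v)-\nabla\varphi(w)\big),
\end{equation}
so that $|\cA\varphi(v,w)|\le C\|\varphi\|_{C^2}|v-w|^2$.

\begin{defi}\label{def:sol}
A \textbf{solution with bounded Fisher information} of \eqref{eq:landau} is an element $f\in\cX$ such that $\sup_{t\in[0,T]}I(f_t)<\infty$ and, for all $\varphi\in C_c^\infty(\R^3)$ and $t\in[0,T]$,
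\begin{equation}\label{eq:weak}
\int\varphi\,df_t-\int\varphi\,df_0=\int_0^t\!\iint\alpha(|v-w|)\,\cA\varphi(v,w)\,f_s(dv)f_s(dw)\,ds .
\end{equation}
\end{defi}

This is the usual weak formulation. The integral converges absolutely by Hardy's inequality, see \eqref{eq:hardy}.

\begin{theorem}\label{thm:main}
Let $\gamma\in[-3,-2]$. Let $g_0$ be a probability density with $I_0:=I(g_0)<\infty$ and $\int|v|^mg_0\,dv<\infty$ for some $m>-3\gamma$. For every $T>0$, there is exactly one solution $g$ of \eqref{eq:landau} with bounded Fisher information and initial datum $g_0$, and
\[
(\mu^N_t)_{t\in[0,T]}\xrightarrow[N\to\infty]{}(g_t)_{t\in[0,T]}\qquad\text{in probability in }C([0,T],\cP(\R^3)).
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{Tabary}, where $m>3(2-\gamma)$ is assumed. The limit there is the classical solution constructed in \cite{Ji}, whose Fisher information is non-increasing (see \cite[Remark 1.4]{Tabary}). It satisfies Definition~\ref{def:sol}, and is therefore our $g$.
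\end{remark}

By exchangeability and \cite[Proposition 2.2]{Sznitman}, the theorem can be rephrased in terms of marginals.

\begin{corollary}
Under the same assumptions, for all $t\ge0$ and $j\ge1$, the law of $(V^N_1(t),\dots,V^N_j(t))$ converges weakly to $g_t^{\otimes j}$ as $N\to\infty$.
\end{corollary}

\subsubsection{Solutions with bounded Fisher information}

The proof is by tightness and uniqueness, and rests on two results. The first one places the limits of the particle system in the class of Definition~\ref{def:sol}.

\begin{theorem}[Maximal inequality]\label{thm:max}
Assume $I_0<\infty$, and let $f$ be a limit in law in $\cX$ of a subsequence of $(\mu^N)_N$. Then, for all $\Lambda>0$,
\[
\PP\Big(\sup_{t\in[0,T]}I(f_t)>\Lambda\Big)\le\frac{I_0}{\Lambda}.
\]
\end{theorem}

The second one gives uniqueness in this class. We compare two probability densities through their triangular discrimination \cite{LeCam},
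\[
\mathcal D(f,g)=\int_{\R^3}\frac{(f-g)^2}{f+g}\,dv,\qquad\text{which satisfies}\quad\tfrac12\|f-g\|_{L^1}^2\le\mathcal D(f,g)\le\|f-g\|_{L^1}.
\]

\begin{theorem}[Stability]\label{thm:stab}
Let $m>-3\gamma$. Let $f$ and $g$ be solutions of \eqref{eq:landau} whose Fisher information on $[0,T]$ and initial moments of order $m$ are bounded by $L$. There is a constant $C=C(\gamma,m,L,T)$ such that
\[
\mathcal D(f_t,g_t)\le C\,\mathcal D(f_0,g_0)\qquad\text{for all }t\in[0,T].
\]
\end{theorem}

\subsection{Literature review and discussion}

\textbf{On the tightness/uniqueness method.}
The use of the Fisher information to handle a singular interaction in this method comes from \cite{FHM}, and from \cite{FournierHauray} for the Landau equation. Our Sections~\ref{sec:tight} and~\ref{sec:weak} follow these works and \cite{Tabary}.

For a limit $f$, the known estimate is $\sup_t\E[I(f_t)]\le I_0$, which comes from the affinity of the mean Fisher information \cite{HaurayMischler}. It gives $f\in L^1_tL^3_v$ almost surely, and this is too weak for the uniqueness theorems of \cite{FournierGuerin,Fournier} when $\gamma\le-2$. The difficulty of moving the supremum inside the probability is pointed out in \cite{Tabary}. Fournier and Mischler \cite[Section 1.5]{FournierMischler} also single it out, and they note that an almost sure bound would be enough for uniqueness in the Coulomb case. Theorem~\ref{thm:max} supplies this bound.

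Tabary goes around the obstacle by proving that $f\in L^1_tL^\infty_v$. To this end he passes to the limit in the entropy production and in the dissipation of the Fisher information, by means of the quantum de Finetti theorem. He then needs a coercivity estimate, the H-formulation of the equation, a non-concentration argument, and finally \cite{FournierGuerin,Fournier}. None of these steps is needed here, nor is the affinity theorem of \cite{HaurayMischler}.

\medskip
\textbf{On the maximal inequality.}
The idea is to remove, at successive times, the part of the law of the particle system on which the empirical measure appears to have Fisher information above a level $\lambda$. A removed piece of mass $\delta$ takes with it at least $\lambda\delta$ of the Fisher information. The dynamics creates none, and a smooth cut costs only $O(N^{-2})$. So the total removed mass is at most $I_0/\lambda+o(1)$. This combines the first-passage decomposition behind Doob's inequality with the IMS localization formula for Schr\"odinger operators \cite[Theorem 3.2]{CFKS}. We are not aware of an earlier use of this combination.

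\medskip
\textbf{On uniqueness.}
For the Coulomb potential, uniqueness in $L^\infty_tL^p_v$ with $p>3/2$ is known under further hypotheses \cite{ChernGualdani}. We give a direct proof that applies to Definition~\ref{def:sol} as it stands. It is modelled on the relative entropy estimates of \cite{BRS} for Fokker--Planck equations and of \cite{TabaryWS} for the Landau equation. Replacing the relative entropy by $\mathcal D$ removes the need for pointwise bounds on $\log g$ and its derivatives.

\medskip
\textbf{Other approaches.}
Feng and Wang \cite{FW1} use duality, a cluster expansion and a second-order Fisher information estimate, for bounded initial data with finite weighted Fisher information. In \cite{FW2} they obtain rates in the Coulomb case by a relative entropy method, under Gaussian bounds on $g_0$ and pointwise bounds on two derivatives of $\log g_0$. Both papers treat the system without regularization. We do not consider that system, and our method gives no rate. Du \cite{Du} derives \eqref{eq:landau} from a jump process in a joint mean-field and grazing limit.

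\subsection{Notations and layout of the proof}

We write $\jap v=(1+|v|^2)^{1/2}$. A point of $\R^{3N}$ is $V=(v_1,\dots,v_N)$, its empirical measure is $\mu_V=\frac1N\sum_i\delta_{v_i}$, and $\nabla_i$ is the gradient in $v_i$. A measure on $\R^{3N}$ is \textit{symmetric} if it is invariant under permutations of the $v_i$. We identify measures with their densities, and $|F|$ is the total mass of a non-negative measure $F$. Constants $C$ never depend on $N$.

Section~\ref{sec:prelim} collects elementary properties of the Fisher information, and Section~\ref{sec:particles} proves its monotonicity for the particle system. Tightness is shown in Section~\ref{sec:tight} and Theorem~\ref{thm:max} in Section~\ref{sec:max}. Section~\ref{sec:weak} identifies the limits as solutions, Section~\ref{sec:uniq} proves Theorem~\ref{thm:stab}, and Section~\ref{sec:end} concludes. Apart from standard analysis and stochastic calculus, the only result we import is the two-particle inequality of Guillen and Silvestre, Theorem~\ref{thm:GS}.

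\section{Preliminaries on Fisher information}\label{sec:prelim}

For a finite non-negative measure $F$ on $\R^{3n}$, not necessarily of mass one, we set
\[
I(F)=\frac1n\int\frac{|\nabla F|^2}{F}=\frac4n\int|\nabla\sqrt F|^2
\]
if $F$ has a density with $\sqrt F\in H^1$, and $I(F)=+\infty$ otherwise. In the first case $F\in W^{1,1}$, and $\nabla F=0$ almost everywhere on $\{F=0\}$, where the quotient is taken to be zero. We have $I(g_0^{\otimes N})=I_0$. We recall the dual formula (see \cite[Lemma 3.5]{HaurayMischler})
\begin{equation}\label{eq:dual}
I(F)=\frac1n\sup_{\Psi\in C_c^\infty(\R^{3n},\R^{3n})}\int\big(-2\nabla\cdot\Psi-|\Psi|^2\big)\,dF .
\end{equation}
It shows that $I$ is subadditive and weakly lower semi-continuous. For $n=1$ it reads
\[
I(\mu)=\sup_{\psi\in C_c^\infty(\R^3,\R^3)}\ell_\psi(\mu),\qquad\text{where}\quad\ell_\psi(\mu):=\int\big(-2\nabla\cdot\psi-|\psi|^2\big)\,d\mu .
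\]

\begin{lemma}
Let $h$ and $F$ be non-negative integrable functions with finite Fisher information, on $\R^3$ and $\R^{3N}$ respectively.
\begin{enumerate}
\item We have $\|h\|_{L^3}\le CI(h)$ and, for $y\in\R^3$ and $\kappa\in[-2,0]$,
\begin{equation}\label{eq:hardy}
\int|v-y|^{-2}h\,dv\le I(h),\qquad\int|v-y|^{\kappa}h\,dv\le\|h\|_{L^1}+I(h).
\end{equation}
If $F$ is symmetric, then $\int|v_1-v_2|^{-2}F\,dV\le I(F)$.
\item For all $\psi\in C_c^\infty(\R^3,\R^3)$,
\begin{equation}\label{eq:lower}
\int\ell_\psi(\mu_V)\,F(V)\,dV\le I(F).
\end{equation}
\item (IMS formula.) If $\Theta:\R^{3N}\to\R$ is smooth with bounded gradient, then
\begin{equation}\label{eq:ims}
I(F\cos^2\Theta)+I(F\sin^2\Theta)=I(F)+\frac4N\int|\nabla\Theta|^2F\,dV .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply to $u=\sqrt h$ the Sobolev inequality and Hardy's inequality $\int|v-y|^{-2}u^2\le4\int|\nabla u|^2$, and note that $r^\kappa\le1+r^{-2}$. For $F$, apply Hardy's inequality in $v_1$, and use that $I(F)=4\int|\nabla_1\sqrt F|^2$ by symmetry.

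(2) With $\Psi(V)=(\psi(v_1),\dots,\psi(v_N))$, an integration by parts turns the left-hand side into $\frac1N\int(2\Psi\cdot\nabla F-|\Psi|^2F)$. This integrand is at most $|\nabla F|^2/F$.

(3) With $u=\sqrt F$, we have $|\nabla(u\cos\Theta)|^2+|\nabla(u\sin\Theta)|^2=|\nabla u|^2+u^2|\nabla\Theta|^2$.
\end{proof}

\section{The particle system and its Fisher information}\label{sec:particles}

Since $\alpha^N$ is bounded and satisfies \eqref{eq:cond}, the coefficients $b^N$ and $\sigma^N$ are globally Lipschitz. Hence \eqref{eq:sde} has a unique strong solution, which is a Markov process. By It\^o's formula its generator is
\[
\cQ^N=\frac1{N-1}\sum_{i<j}Q_{ij},\qquad Q_{ij}F=(\nabla_i-\nabla_j)\cdot\big[\alpha^N(|v_i-v_j|)\,a(v_i-v_j)\,(\nabla_i-\nabla_j)F\big].
\]
As $a(z)z=0$, It\^o's formula also shows that $|V^N(t)|^2$ is almost surely constant in time. We denote by $S_t$ the transition semigroup acting on finite measures. It preserves mass, positivity and symmetry, and the law of $V^N(t)$ is $S_tg_0^{\otimes N}$.

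We use the following inequality, which is the core of \cite{GS} (see Lemmas 8.4 and 9.1 there, or the summary in \cite[Section 2]{Ji}). It holds for general rapidly decaying functions, but we state only the case we need.

\begin{theorem}[Guillen--Silvestre]\label{thm:GS}
Assume that $z\mapsto\alpha^N(|z|)$ is smooth and that \eqref{eq:cond} holds. Let $G$ be smooth and positive on $\R^6$, with $G(v_1,v_2)=G(v_2,v_1)$, and equal to a multiple of $e^{-|v_1|^2-|v_2|^2}$ outside a ball. Then
\[
\int_{\R^6}\Big(2\nabla\log G\cdot\nabla Q_{12}G-|\nabla\log G|^2\,Q_{12}G\Big)\le0 .
\]
\end{theorem}

The passage to $N$ particles is due to Carrillo and Guo \cite{CarrilloGuo}. We include a proof because we need it for every symmetric initial measure.

\begin{prop}\label{prop:mono}
For every finite, non-negative, symmetric measure $F$ on $\R^{3N}$ and every $t\ge0$, we have $I(S_tF)\le I(F)$.
\end{prop}

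\begin{proof}
\textit{Step 1.} Suppose that $F\in C_c^\infty$ and that $z\mapsto\alpha^N(|z|)$ is smooth. Since $a(z)=\sum_{k=1}^3(e_k\times z)^{\otimes2}$, the operator $Q_{ij}$ is the sum of the squares of the three vector fields
\[
\sqrt{\alpha^N(|v_i-v_j|)}\,\big(e_k\times(v_i-v_j)\big)\cdot(\nabla_i-\nabla_j).
\]
They are smooth, divergence free, and tangent to the spheres centred at the origin. The diffusion can thus be realized by a smooth stochastic flow \cite{Kunita} which preserves $|V|$. It follows that $\E[F(V^N(t))\mid V^N(0)=V]$ is a smooth solution of $\partial_tu=\cQ^Nu$, supported in a fixed ball. Because $\cQ^N$ is formally self-adjoint, this solution is the density of $S_tF$.

Let $M=e^{-|V|^2}$ and $\eps>0$. As $\cQ^NM=0$, the positive symmetric function $G_t=S_tF+\eps M$ solves the same equation, and it equals $\eps M$ outside a ball. With $p_j=\nabla_j\log G$, symmetry gives
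\[
\frac d{dt}I(G)=\frac12\sum_{j=1}^N\int\Big(2p_j\cdot\nabla_jQ_{12}G-|p_j|^2Q_{12}G\Big)\,dV .
\]
The sum of the terms $j=1,2$ is non-positive, by Theorem~\ref{thm:GS} applied with $v_3,\dots,v_N$ frozen. For $j\ge3$ we have $\nabla_jQ_{12}G=Q_{12}(Gp_j)$. After an integration by parts, the $j$-th integral equals
\[
-2\sum_{l=1}^3\int G\,\alpha^N(|v_1-v_2|)\,a(v_1-v_2):\big[(\nabla_1-\nabla_2)p_{j,l}\big]^{\otimes2}\,dV\le0 .
\]
Hence $I(G_t)\le I(G_0)\le I(F)+\eps I(M)$. We let $\eps\to0$ and use lower semi-continuity.

\textit{Step 2.} For a general $F$ with $I(F)<\infty$, choose non-negative symmetric $u_n\in C_c^\infty$ with $u_n\to\sqrt F$ in $H^1$. Then $I(u_n^2)\to I(F)$, and $S_tu_n^2\to S_tF$ in total variation, so the inequality passes to the limit.

Finally, if $z\mapsto\alpha^N(|z|)$ is not smooth at the origin, replace $\alpha^N(r)$ by $\alpha^N(\sqrt{r^2+\delta})$, which still satisfies \eqref{eq:cond}. As $\delta\to0$, the coefficients of \eqref{eq:sde} converge locally uniformly, with bounded Lipschitz constants. The laws at time $t$ therefore converge weakly, and lower semi-continuity applies once more.
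\end{proof}

Together with Hardy's inequality, the proposition gives
\begin{equation}\label{eq:pair}
\E\,|V_i^N(t)-V_j^N(t)|^{-2}\le I_0\qquad\text{for all }t\ge0\text{ and }i\ne j .
\end{equation}

\section{Tightness of the particle system}\label{sec:tight}

From now on $g_0$ is as in Theorem~\ref{thm:main}. We abbreviate $\alpha^N(|v-w|)\cA\varphi(v,w)$ to $(\alpha^N\!\cA\varphi)(v,w)$. For $\varphi\in C_c^\infty(\R^3)$ we have $Q_{12}(\varphi(v_1)+\varphi(v_2))=2(\alpha^N\!\cA\varphi)(v_1,v_2)$, so It\^o's formula gives
\begin{equation}\label{eq:ito}
\int\varphi\,d(\mu^N_t-\mu^N_0)=\int_0^t\frac1{N(N-1)}\sum_{i\ne j}(\alpha^N\!\cA\varphi)(V^N_i,V^N_j)\,ds+M_t^{\varphi},
\end{equation}
with the martingale
\[
M_t^\varphi=\frac1N\sqrt{\frac2{N-1}}\sum_{i<j}\int_0^t\big(\nabla\varphi(V_i^N)-\nabla\varphi(V_j^N)\big)\cdot\sigma^N(V_i^N-V_j^N)\,dB^{ij}.
\]
The square of each integrand is at most $C\|\varphi\|_{C^2}^2\min(1,r^2)\,r^{\gamma+2}\le C\|\varphi\|_{C^2}^2$, where $r=|V_i^N-V_j^N|$. Doob's inequality yields
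\begin{equation}\label{eq:mart}
\E\sup_{t\le T}|M_t^\varphi|^2\le\frac{CT}N\|\varphi\|_{C^2}^2 .
\end{equation}

\begin{prop}\label{prop:tight}
The sequence $(\mu^N)_{N\ge2}$ is tight in $\cX$.
\end{prop}

\begin{proof}
Let $(\varphi_n)_{n\ge1}$ be dense, for the $C^2$ norm, in $\{\varphi\in C_c^\infty:\|\varphi\|_{C^2}\le1\}$. The distance $d(\mu,\nu)=\sum_n2^{-n}|\int\varphi_n\,d(\mu-\nu)|$ induces the weak topology of $\cP(\R^3)$. Set
\[
Y_s=\frac1{N(N-1)}\sum_{i\ne j}|V_i^N(s)-V_j^N(s)|^{\gamma+2}.
\]
Since $2\gamma+4\in[-2,0]$, Jensen's inequality and \eqref{eq:pair} give $\E Y_s^2\le1+I_0$. The drift in \eqref{eq:ito} is at most $C\|\varphi\|_{C^2}Y_s$. By the Cauchy--Schwarz inequality in time and \eqref{eq:mart},
\[
\E\sup_{|t-s|\le\delta}d(\mu^N_t,\mu^N_s)\le C\big(\sqrt\delta+N^{-1/2}\big).
\]
Each $\mu^N$ has continuous paths, so the left-hand side tends to $0$ with $\delta$, uniformly in $N$. Moreover, conservation of energy gives $\E\sup_t\int|v|^2d\mu^N_t=\int|v|^2g_0$, and the sets $\{\mu:\int|v|^2d\mu\le R\}$ are compact in $\cP(\R^3)$. Tightness follows from the Arzel\`a--Ascoli theorem.
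\end{proof}

\section{A maximal inequality for the cluster points}\label{sec:max}

An empirical measure has infinite Fisher information. We therefore work with finitely many of the linear functionals $\ell_\psi$, and take their supremum only after letting $N\to\infty$.

\begin{lemma}\label{lem:max}
Let $0<\lambda<\Lambda$, let $0\le t_1\le\dots\le t_n$, and let $\psi_1,\dots,\psi_n\in C_c^\infty(\R^3,\R^3)$. There is a constant $C$, depending only on $\lambda$, $\Lambda$ and the $\psi_k$, such that
\[
\lambda\,\PP\Big(\max_{1\le k\le n}\ell_{\psi_k}(\mu^N_{t_k})>\Lambda\Big)\le I_0+\frac{Cn}{N^2}.
\]
\end{lemma}

\begin{proof}
Choose a smooth $\vartheta:\R\to[0,\pi/2]$, equal to $0$ on $(-\infty,\lambda]$ and to $\pi/2$ on $[\Lambda,\infty)$. Set
\[
\Theta_k(V)=\vartheta\big(\ell_{\psi_k}(\mu_V)\big).
\]
This function is symmetric. It satisfies $|\nabla_i\Theta_k|\le C/N$ for each $i$, so that $|\nabla\Theta_k|^2\le C/N$.

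Starting from $t_0=0$ and $G_0=g_0^{\otimes N}$, define by induction the symmetric measures
\[
G_k=\cos^2\Theta_k\cdot S_{t_k-t_{k-1}}G_{k-1},\qquad R_k=\sin^2\Theta_k\cdot S_{t_k-t_{k-1}}G_{k-1}.
\]
Thus $R_k$ is the piece removed at step $k$ and $G_k$ is what remains. In particular $|G_k|+|R_k|=|G_{k-1}|\le1$. By \eqref{eq:ims} and Proposition~\ref{prop:mono},
\[
I(G_k)+I(R_k)\le I(G_{k-1})+\frac C{N^2}.
\]
The measure $R_k$ is carried by $\{V:\ell_{\psi_k}(\mu_V)\ge\lambda\}$, so \eqref{eq:lower} gives $I(R_k)\ge\lambda|R_k|$. Summing over $k$, we get
\[
\lambda\,(1-|G_n|)=\lambda\sum_{k=1}^n|R_k|\le I_0+\frac{Cn}{N^2}.
\]
It remains to note that, by the Markov property,
\[
|G_n|=\E\prod_{k=1}^n\cos^2\Theta_k\big(V^N(t_k)\big)\le\PP\Big(\max_k\ell_{\psi_k}(\mu^N_{t_k})\le\Lambda\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The sets $O_{t,\psi}=\{h\in\cX:\ell_\psi(h_t)>\Lambda\}$ are open. If $O$ is a finite union of them, the portmanteau theorem and Lemma~\ref{lem:max} give $\PP(f\in O)\le I_0/\lambda$ for every $\lambda<\Lambda$. Hence $\PP(f\in O)\le I_0/\Lambda$, and this bound extends to countable unions. By \eqref{eq:dual}, the union of all the $O_{t,\psi}$ is $\{h:\sup_tI(h_t)>\Lambda\}$. Since $\cX$ is separable and metrizable, countably many of them have the same union.
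\end{proof}

\section{The cluster points are weak solutions}\label{sec:weak}

\begin{prop}\label{prop:weak}
Let $f$ be a limit in law in $\cX$ of a subsequence of $(\mu^N)_N$. Almost surely, $f$ is a solution of \eqref{eq:landau} with bounded Fisher information, and $f_0=g_0$.
\end{prop}

\begin{proof}
The law of large numbers gives $f_0=g_0$, and Theorem~\ref{thm:max} gives $\sup_tI(f_t)<\infty$, both almost surely. Fix $\varphi\in C_c^\infty$ and $t\in[0,T]$. For $n\ge2$ and $h\in\cX$, let
\[
\cF^n(h)=\int\varphi\,d(h_t-h_0)-\int_0^t\!\iint(\alpha^n\!\cA\varphi)(v,w)\,h_s(dv)h_s(dw)\,ds,
\]
and let $\cF$ be the same expression with $\alpha$ in place of $\alpha^n$. The function $\alpha^n\!\cA\varphi$ is bounded and continuous, so $\cF^n$ is bounded and continuous on $\cX$. For $N\ge n$ and $v\ne w$,
\begin{equation}\label{eq:cut}
|(\alpha^N-\alpha^n)\cA\varphi|\le|(\alpha-\alpha^n)\cA\varphi|\le C|v-w|^{\gamma+2}\mathbf 1_{|v-w|\le\eta_n}\le C\eta_n^{\gamma+4}|v-w|^{-2}.
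\end{equation}

We compare $\cF^n(\mu^N)$ with \eqref{eq:ito}. As $\cA\varphi$ vanishes on the diagonal, there are only three differences: the potential, the factor $N^{-2}$ in place of $(N(N-1))^{-1}$, and the martingale. By \eqref{eq:cut}, \eqref{eq:pair} and \eqref{eq:mart},
\[
\E|\cF^n(\mu^N)|\le C\eta_n^{\gamma+4}+\frac{C_n}N+\frac C{\sqrt N},
\]
where $C$ does not depend on $n$. Letting $N\to\infty$ along the subsequence, we obtain $\E|\cF^n(f)|\le C\eta_n^{\gamma+4}$. On the other hand, $\cF^n(f)\to\cF(f)$ almost surely, by \eqref{eq:cut} and \eqref{eq:hardy}. Fatou's lemma gives $\cF(f)=0$ almost surely.

Thus, almost surely, \eqref{eq:weak} holds for a countable dense set of pairs $(\varphi,t)$. By \eqref{eq:hardy}, both sides of \eqref{eq:weak} are continuous in $(\varphi,t)$, with the $C^2$ norm on $\varphi$. So it holds for all pairs.
\end{proof}

\section{Uniqueness of solutions with bounded Fisher information}\label{sec:uniq}

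This section is deterministic and proves Theorem~\ref{thm:stab}. The solutions $f,g$ are as in that theorem, and the constants $c,C>0$ depend only on $\gamma,m,L,T$. For a function $h$ on $\R^3$ we set
\begin{gather*}
A[h](v)=\int|v-w|^\gamma a(v-w)\,h(w)\,dw,\\
B[h](v)=-2\int|v-w|^\gamma(v-w)\,h(w)\,dw .
\end{gather*}
The two kernels have norms $|v-w|^{\gamma+2}$ and $2|v-w|^{\gamma+1}$, and the second is the divergence of the first.

\subsection{The equation in divergence form}

The bounds of the next lemma are classical (see for instance \cite[Section 2]{Ji}), and they are immediate when the Fisher information is bounded.

\begin{lemma}\label{lem:coef}
For all $t\in[0,T]$ and $v\in\R^3$,
\[
|A[f_t]|+|\nabla A[f_t]|+|B[f_t]|\le C,\qquad\int\jap w^mf_t\,dw\le C,\qquad A[f_t](v)\ge c\jap v^\gamma\Id .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:hardy}, since $\gamma+1$ and $\gamma+2$ lie in $[-2,0]$. By symmetry in $(v,w)$, we can rewrite \eqref{eq:weak} as
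\begin{equation}\label{eq:FP}
\int\varphi\,(f_t-f_0)\,dv=\int_0^t\!\int\big(A[f_s]:\nabla^2\varphi+2B[f_s]\cdot\nabla\varphi\big)f_s\,dv\,ds .
\end{equation}
By truncation, this extends to smooth $\varphi$ that are bounded together with two derivatives. The function $\varphi=\jap v^m/(1+\eps\jap v^m)$ satisfies $|\nabla\varphi|+|\nabla^2\varphi|\le C\varphi$ uniformly in $\eps>0$. Gr\"onwall's lemma and the limit $\eps\to0$ give the moment bound.

Let $\xi\perp e$ be unit vectors, so that $a(z)\xi\cdot\xi=|z\times\xi|^2\ge(e\cdot z)^2$. The marginal of $f_t$ in the direction $e$ has a density bounded by $\frac12\|\nabla f_t\|_{L^1}\le\frac12\sqrt L$. Hence the slab $\{w:|e\cdot(v-w)|\le\delta\}$ has mass at most $1/4$ if $\delta=1/(4\sqrt L)$. By the moment bound, the set $\{|w|>R\}$ has mass at most $1/4$ for some $R\le C$. Integrating outside these two sets, we get $A[f_t](v)\xi\cdot\xi\ge\frac12\delta^2(|v|+R)^\gamma$.
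\end{proof}

Since $f_t\in W^{1,1}$ and $\nabla\cdot A[f]=B[f]$, an integration by parts in \eqref{eq:FP} shows that
\[
\partial_tf=\nabla\cdot J_f,\qquad J_f=A[f]\nabla f-B[f]f .
\]
We set
\[
p_f=\frac{\nabla f}{\sqrt f},\qquad q_f=\frac{J_f}{\sqrt f}=A[f]\,p_f-\sqrt f\,B[f],
\]
with the value $0$ on $\{f=0\}$. Both belong to $L^2_{t,v}:=L^2((0,T)\times\R^3)$.

To justify the computations below, let $f^\eps=\rho_\eps*f$ and $J_f^\eps=\rho_\eps*J_f$, where $\rho_\eps$ is the Gaussian approximation of the identity in $v$. Then $f^\eps$ is positive, smooth in $v$, Lipschitz in $t$, and $\partial_tf^\eps=\nabla\cdot J_f^\eps$. Moreover
\begin{equation}\label{eq:moll}
p_f^\eps:=\frac{\nabla f^\eps}{\sqrt{f^\eps}}\to p_f\quad\text{and}\quad q_f^\eps:=\frac{J_f^\eps}{\sqrt{f^\eps}}\to q_f\quad\text{in }L^2_{t,v}\text{ as }\eps\to0 .
\end{equation}
Indeed, the Cauchy--Schwarz inequality gives $|q_f^\eps|^2\le\rho_\eps*|q_f|^2$, and the right-hand side converges to $|q_f|^2$ in $L^1$ and almost everywhere. We have $q_f^\eps\to q_f$ almost everywhere, on $\{f>0\}$ by Lebesgue's differentiation theorem and on $\{f=0\}$ by this inequality. The generalized dominated convergence theorem then applies. The same argument works for $p_f^\eps$. Everything in this subsection holds for $g$ as well.

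\subsection{A weighted entropy estimate}

The ellipticity of $A[f]$ degenerates like $\jap v^\gamma$ at infinity. The next lemma compensates for this.

\begin{lemma}\label{lem:weight}
The function $W(t)=\int\jap v^{-\gamma}\big(g_t+|p_{g_t}|^2\big)\,dv$ satisfies $\int_0^TW\,dt\le C$.
\end{lemma}

\begin{proof}
Let $E=\jap v^{-3\gamma}g\,(1+|\log g|)^2$. We have $-3\gamma\le9$ and $-3\gamma<m$. Considering separately the regions $g\le\jap v^{-26}$, $\jap v^{-26}<g<\jap v^9$ and $g\ge\jap v^9$, we find
\[
E\le C\big(\jap v^{-4}+\jap v^mg+g^3\big).
\]
Hence $\sup_t\int E\,dv\le C$, by Lemma~\ref{lem:coef} and the Sobolev inequality.

Let $\chi=\jap v^{-\gamma}\zeta(v/R)$, where $R\ge1$ and $\zeta\in C_c^\infty$ satisfies $0\le\zeta\le1$ and $\zeta(0)=1$. Then $\chi+|\nabla\chi|\le C\jap v^{-\gamma}$. We claim that
\begin{equation}\label{eq:went}
\Big[\int\chi^2g\log g\,dv\Big]_0^T=-\int_0^T\!\!\int\Big(\chi^2p_g+2\chi\sqrt g\,(1+\log g)\nabla\chi\Big)\cdot q_g\,dv\,dt .
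\end{equation}
For $g^\eps$, $p^\eps_g$, $q^\eps_g$ this is the chain rule followed by an integration by parts. The limit $\eps\to0$ follows from \eqref{eq:moll}, because $\chi$ has compact support and $g^\eps\to g$ in $L^2$, both at each time and in $(t,v)$.

We insert $q_g=A[g]p_g-\sqrt g\,B[g]$. By Lemma~\ref{lem:coef} and Young's inequality, the integrand on the right of \eqref{eq:went} is at least
\[
c\,\chi^2\jap v^\gamma|p_g|^2-C\,\chi\jap v^{\gamma/2}|p_g|\sqrt E-CE\ \ge\ \frac c2\,\chi^2\jap v^\gamma|p_g|^2-CE .
\]
Also $\chi^2g|\log g|\le E$. Therefore $\int_0^T\!\int\chi^2\jap v^\gamma|p_g|^2\le C$, and we let $R\to\infty$. The remaining term of $W$ is bounded by the moment estimate.
\end{proof}

\subsection{The stability estimate}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Set $u=f+g$, $h=f-g$, $\theta=h/u\in[-1,1]$, and $\mathcal D_t=\int h_t^2/u_t$. All quotients are taken to be $0$ where $u=0$. Let
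\begin{align*}
X&=(1-\theta)\sqrt{f/u}\;p_f-(1+\theta)\sqrt{g/u}\;p_g,\\
Y&=(1-\theta)\sqrt{f/u}\;q_f-(1+\theta)\sqrt{g/u}\;q_g .
\end{align*}

\textit{Step 1.} We show that
\begin{equation}\label{eq:chain}
\mathcal D_t=\mathcal D_0-2\int_0^t\!\!\int X\cdot Y\,dv\,ds .
\end{equation}
Consider first the mollified functions, and omit the superscript $\eps$. Then $X=\sqrt u\,\nabla\theta$ and $\sqrt u\,Y=(J_f-J_g)-\theta(J_f+J_g)$, so that
\[
\partial_t\frac{h^2}u=2\theta\,\partial_th-\theta^2\partial_tu=\nabla\cdot\big(2\theta(J_f-J_g)-\theta^2(J_f+J_g)\big)-2X\cdot Y .
\]
The vector field under the divergence is integrable, and so is its divergence, since the other terms are. The divergence thus has integral zero, which gives \eqref{eq:chain} for $\eps>0$.

Now let $\eps\to0$. The coefficients in $X^\eps$ and $Y^\eps$ are bounded by $2$ and converge almost everywhere on $\{u>0\}$, while $p_f,p_g,q_f,q_g$ vanish on $\{u=0\}$. By \eqref{eq:moll}, $X^\eps\to X$ and $Y^\eps\to Y$ in $L^2_{t,v}$. Finally $\mathcal D^\eps_t\to\mathcal D_t$ for each $t$, because $(x,y)\mapsto(x-y)^2/(x+y)$ is Lipschitz on $[0,\infty)^2$.

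\textit{Step 2.} We express $q_g$ with the coefficients of $f$:
\[
q_g=A[f]\,p_g-\sqrt g\,B[f]-Z,\qquad Z:=A[h]\,p_g-\sqrt g\,B[h].
\]
Since $(1-\theta)f=(1+\theta)g$, the terms containing $B[f]$ cancel in $Y$, and
\[
Y=A[f]X+(1+\theta)\sqrt{g/u}\;Z .
\]
The lower bound on $A[f]$ then gives
\begin{equation}\label{eq:XY}
\begin{aligned}
-2X\cdot Y&\le-2c\jap v^\gamma|X|^2+4|X||Z|\\
&\le C\jap v^{-\gamma}\big(|A[h]|^2|p_g|^2+|B[h]|^2g\big).
\end{aligned}
\end{equation}

\textit{Step 3.} We bound the two terms at a fixed time $t$, using the Cauchy--Schwarz inequality and \eqref{eq:hardy}. As $2\gamma+4\in[-2,0]$,
\[
|A[h](v)|^2\le\mathcal D_t\int|v-w|^{2\gamma+4}u(w)\,dw\le C\,\mathcal D_t .
\]
As $\gamma+1\in[-2,0]$,
\begin{align*}
|B[h](v)|^2&\le4\int|v-w|^{\gamma+1}u(w)\,dw\,\int|v-w|^{\gamma+1}\frac{h(w)^2}{u(w)}\,dw\\
&\le C\int|v-w|^{\gamma+1}\frac{h(w)^2}{u(w)}\,dw .
\end{align*}
We integrate the last inequality against $\jap v^{-\gamma}g$, and apply \eqref{eq:hardy} to this function, whose mass and Fisher information are at most $CW(t)$. This yields
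\[
\int\jap v^{-\gamma}|B[h]|^2g\,dv\le C\,\mathcal D_t\,\sup_w\int|v-w|^{\gamma+1}\jap v^{-\gamma}g(v)\,dv\le C\,W(t)\,\mathcal D_t .
\]
With \eqref{eq:chain} and \eqref{eq:XY}, we arrive at
\[
\mathcal D_t\le\mathcal D_0+C\int_0^tW(s)\,\mathcal D_s\,ds .
\]
Since $\mathcal D_t\le2$ and $\int_0^TW\le C$ by Lemma~\ref{lem:weight}, Gr\"onwall's lemma concludes the proof.
\end{proof}

\section{Conclusion of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal S\subset\cX$ be the set of solutions with bounded Fisher information and initial datum $g_0$. By Proposition~\ref{prop:tight} and Prokhorov's theorem, every subsequence of $(\mu^N)_N$ has a further subsequence that converges in law. By Proposition~\ref{prop:weak}, its limit belongs to $\mathcal S$ almost surely. In particular $\mathcal S$ is not empty, and by Theorem~\ref{thm:stab} it consists of a single element $g$. Hence the whole sequence $\mu^N$ converges in law to $g$. As $g$ is deterministic, the convergence holds in probability.
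\end{proof}

\end{document}
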